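\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Square-Root Bound for Ternary Egyptian Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Diophantine equation $\frac an=\frac1x+\frac1y+\frac1z$ has
$O(n^{\eps}(n/a)^{1/2})$ solutions in positive integers. For the
Erd\H{o}s--Straus equation this replaces the exponent $3/5$ of Elsholtz--Tao and
Elsholtz--Planitzer by $1/2$. We also show that for fixed $a$ the total number of
solutions with $n\le N$ is $O(N^{5/4+\eps})$ and $\gg N(\log N)^9$, and we improve
the upper bounds for sums of $k$ unit fractions for every $k\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $R_k(n;a)$ denote the number of solutions of
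\begin{equation}\label{e:main}
\frac an=\frac1{x_1}+\frac1{x_2}+\cdots+\frac1{x_k}
\end{equation}
in positive integers $x_1,\ldots,x_k$. Erd\H{o}s and Straus conjectured that
$R_3(n;4)>0$ for $n\ge2$, and Schinzel that $R_3(n;a)>0$ for $n>n_0(a)$. Both
problems are open; for the size of the exceptional set see Vaughan \cite{Vau} and
Trybushnyi \cite{Try}. Our subject is the size of $R_k(n;a)$ and of the averages
$$S_k(N;a)=\sum_{\substack{n\le N\\(n,a)=1}}R_k(n;a),\qquad
U_k(N)=\sum_a S_k(N;a).$$

When $k=2$ the divisor bound gives $R_2(n;a)\ll n^\eps$, and Huang and Vaughan
\cite{HV} found an asymptotic formula for $S_2(N;a)$. For $k\ge3$ they proposed
that
\begin{equation}\label{e:conj}
R_k(n;a)\ll n^\eps\qquad\text{and}\qquad S_k(N;a)\sim CN(\log N)^\alpha,
\end{equation}
and pointed out that even $S_k(N;a)\ll N^{1+\eps}$ was unknown. For $k=3$ the first
of these was also suggested by Heath-Brown (see \cite{EP2}).

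Browning and Elsholtz \cite{BE} showed that $R_3(n;a)\ll n^\eps(n/a)^{2/3}$.
Elsholtz and Tao \cite{ET} obtained $R_3(p;4)\ll p^{3/5+\eps}$ for primes $p$, and
remarked that this appears to be the limit of arguments which use only the divisor
bound. Elsholtz and Planitzer \cite{EP1} extended it to
$R_3(n;a)\ll n^\eps(n^3/a^2)^{1/5}$ for all $a$ and $n$. Our main result improves
on these estimates throughout the range of $a$.

\begin{thm}\label{t:1}
Uniformly for coprime $a,n\in\mathbb N$ we have
$$R_3(n;a)\ll n^\eps\min\left\{\Big(\frac na\Big)^{1/2},\ 1+\frac{n^{2/3}}a\right\}.$$
\end{thm}

The first of the two bounds depends on $a/n$ and a factor $n^\eps$ only, so it
needs no coprimality condition. Thus the Erd\H{o}s--Straus equation has
$O(n^{1/2+\eps})$ solutions for every $n$. The second bound proves the first
conjecture in \eqref{e:conj} for $k=3$ and reduced fractions with $a\ge n^{2/3}$.

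On average much more can be said. The mean value over primes was determined in
\cite{ET} up to a factor $\log\log N$, but upper bounds for the sum over all
integers were left open there. We know of no earlier estimate for it better than
$N^{8/5+\eps}$, which comes from summing the bound of \cite{EP1}.

\begin{thm}\label{t:2}
We have $U_3(N)\ll N^{5/4+\eps}$. In particular $S_3(N;a)\ll N^{5/4+\eps}$
uniformly in $a$.
\end{thm}

\begin{thm}\label{t:3}
For fixed $a$ and large $N$ we have $S_3(N;a)\gg_a N(\log N)^9$.
\end{thm}

So $\alpha\ge9$ in \eqref{e:conj} when $k=3$. The previous lower bound for
$\sum_{n\le N}R_3(n;4)$ was $N(\log N)^6$, due to Heath-Brown and reported in
\cite[\S1]{ET}.

For longer sums Elsholtz and Planitzer \cite{EP2} proved that
$$R_4(n;a)\ll n^\eps\min\{n^{3/2}a^{-3/4},\,n^{8/5}a^{-1}\},\qquad
R_k(n;a)\ll n^\eps(n^2/a)^{\frac85\cdot2^{k-5}}\quad(k\ge5).$$
Let $F(k)$ be the number of solutions of \eqref{e:main} with $a=n=1$ and
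$x_1\le\cdots\le x_k$. It is now known that $\log\log F(k)\asymp k$; see Bloom and
van Doorn \cite{BvD}. Put $s_0=1$ and $s_{j+1}=s_j(s_j+1)$, and let
$c=\lim s_j^{2^{-j-1}}=1.264\ldots$ be Vardi's constant.

\begin{thm}\label{t:4}
For coprime $a,n\in\mathbb N$ we have
$$R_4(n;a)\ll n^\eps\left(\frac n{a^{1/2}}+\frac{n^{4/3}}{a^{5/3}}\right),\qquad
R_k(n;a)\ll n^\eps\left(\frac{n^2}a\right)^{\frac43\cdot2^{k-5}}\quad(k\ge5).$$
Moreover $F(k)\le c^{(1/6+o(1))2^k}$ as $k\to\infty$.
\end{thm}

The estimates of \cite{EP2} lead in the same way to $1/5$ in place of $1/6$.

The earlier upper bounds fix some of the parameters of a solution and recover the
others by the divisor bound. We fix instead a \emph{line} in the plane of two
auxiliary variables, and show that each line carries only $O(n^\eps)$ solutions. A
congruence to a square modulus then confines the two variables to a sparse lattice,
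so that few lines are needed. The linearisation of such a congruence is the device
used by Lenstra \cite{Len} for divisors in residue classes, and the covering of
lattice points by linear sections is familiar from work such as Heath-Brown
\cite{HB2}. What is new is their combination with the parametrisation of
\eqref{e:main}. The passage from $k$ to $k+1$ in Theorem \ref{t:4} follows
\cite{BE}.

In \S2 we collect the parametrisation and the facts about lattices that we need.
The four theorems are proved in \S\S3--6. The conjectures \eqref{e:conj} remain
open, and \S7 describes where our method stops. Implied constants may depend on
$\eps$ and $k$, and the value of $\eps>0$ may change from line to line.

\section{Preliminary Lemmas}

Throughout, $\{i,j,l\}=\{1,2,3\}$, and a \emph{solution} means a solution of
\eqref{e:main} with $k=3$. Lemma \ref{l:1} is Heath-Brown's parametrisation of
Cayley's cubic surface \cite{HB3}, with the coefficient $a$ inserted. Versions of
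the identities in Lemma \ref{l:2} occur in \cite{HB3}, \cite{ET} and \cite{EP1}.

\begin{lem}\label{l:1}
Suppose that $(a,n)=1$. To each solution there correspond unique natural numbers
$h,d,y_i,z_i,w_i$ such that
\begin{equation}\label{e:par}
n=hy_1y_2y_3z_1z_2z_3,\qquad x_i=hd\,y_jy_lz_iw_jw_l,
\end{equation}
and
\begin{equation}\label{e:cop}
\begin{gathered}
y_1,y_2,y_3,d\ \text{are pairwise coprime},\qquad (y_i,z_iw_jw_l)=(d,z_i)=1,\\
z_1,z_2,z_3,w_1,w_2,w_3\ \text{are pairwise coprime}.
\end{gathered}
\end{equation}
Given \eqref{e:par}, the equation \eqref{e:main} is equivalent to
\begin{equation}\label{e:tor}
ad\,w_1w_2w_3=t_1+t_2+t_3,\qquad\text{where } t_i=y_iw_iz_jz_l.
\end{equation}
\end{lem}

\begin{proof}
Write $x_4=n$, $y_4=d$, $q_{i4}=z_i$ and $q_{jl}=w_i$, with $q_{rs}=q_{sr}$. Then
\eqref{e:par} reads $x_r=h\prod_{s\ne r}y_sq_{rs}$ for $1\le r\le4$. Condition
\eqref{e:cop} says that a prime divides at most one $y_r$ and at most one $q_{st}$,
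and that if it divides both then $r\notin\{s,t\}$.

Let $p$ be a prime and let $e_r$ be its exponent in $x_r$. The largest $e_r$ occurs
at least twice. If $p\nmid a$ this is the ultrametric inequality. If $p\mid a$ then
$e_4=0$ and $\sum_i1/x_i$ is $p$-integral, and the claim again follows. Label the
indices so that $e_r\le e_s\le e_t=e_{t'}$. Then \eqref{e:par} and \eqref{e:cop}
hold at $p$ if and only if the exponents of $p$ in $h$, $y_r$, $q_{tt'}$ are $e_r$,
$e_s-e_r$, $e_t-e_s$, and $p$ divides no other parameter. Ties cause no ambiguity,
since the exponent concerned is then zero.

Finally $n/x_i=t_i/(dw_1w_2w_3)$, which gives \eqref{e:tor}.
\end{proof}

\begin{lem}\label{l:2}
To each solution with $(a,n)=1$ there correspond natural numbers $v_1,v_2,v_3$ with
\begin{align}
w_iv_i&=y_jw_jz_l+y_lw_lz_j,\label{e:W}\\
z_iv_i&=ad\,w_jw_l-y_iz_jz_l,\label{e:Z}\\
v_jv_l&=y_jy_lz_i^2+ad\,y_iw_i^2.\label{e:V}
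\end{align}
The number $a$ and all the parameters are $\ll n^{O(1)}$. If $x_1\le x_2\le x_3$,
then $t_1\ge t_2\ge t_3$ and
\begin{equation}\label{e:size}
y_1z_2z_3<ad\,w_2w_3\le3y_1z_2z_3,\qquad v_1v_3\le2ad\,y_2w_2^2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:tor}, $w_i$ divides $t_j+t_l=z_i(y_jw_jz_l+y_lw_lz_j)$. Since
$(w_i,z_i)=1$ we may define $v_i$ by $z_iw_iv_i=t_j+t_l$, and \eqref{e:W} and
\eqref{e:Z} follow. To get \eqref{e:V}, divide the identity
$$(t_i+t_l)(t_i+t_j)=t_jt_l+t_i(t_1+t_2+t_3)$$
by $z_jz_lw_jw_l$.

Suppose that $x_1\le x_2\le x_3$. Then $a\le3n$, $x_1\le3n$, $x_2\le2nx_1$ and
$x_3\le nx_1x_2$, which gives the polynomial bounds. Also $t_1\ge t_2\ge t_3$, so
that $t_1<t_1+t_2+t_3\le3t_1$ and
$$(t_2+t_3)(t_1+t_2)\le2t_2(t_1+t_2+t_3).$$
These inequalities are \eqref{e:size}.
\end{proof}

The next two lemmas are standard; compare \cite{HB1} for the second.

\begin{lem}\label{l:3}
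Let $\Lambda\subset\mathbb R^2$ be a lattice. The points of a translate of
$\Lambda$ in a parallelogram of area $A$ lie on
$O\big(1+(A/\det\Lambda)^{1/2}\big)$ parallel lines.
\end{lem}

\begin{proof}
After an affine change of variables the parallelogram is the unit square and $A=1$.
By Minkowski's theorem the dual lattice contains $\boldsymbol\xi\ne\mathbf0$ with
$|\boldsymbol\xi|\ll(\det\Lambda)^{-1/2}$. The values of
$\boldsymbol\xi\cdot\mathbf x$ at our points differ by integers and lie in an
interval of length at most $2|\boldsymbol\xi|$.
\end{proof}

\begin{lem}\label{l:4}
A lattice $\Lambda\subset\mathbb Z^2$ contains at most $1+2XY/\det\Lambda$ points
of $(0,X]\times(0,Y]$ with coprime coordinates.
\end{lem}

\begin{proof}
Order the points by their slopes, which are distinct. Each consecutive pair forms
with the origin a triangle of area at least $\frac12\det\Lambda$. These triangles
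have disjoint interiors and lie in $[0,X]\times[0,Y]$.
\end{proof}

\begin{lem}\label{l:5}
Fix coprime $a$ and $n$, and fix $h$ and the $y_i,z_i$. For any line in
$\mathbb R^2$ there are $O(n^\eps)$ solutions for which $(v_1,v_3)$ lies on that
line.
\end{lem}

\begin{proof}
We may suppose that the line is $\alpha v_1+\beta v_3=\gamma$, where
$\alpha,\beta,\gamma$ are integers of size $O(n^{O(1)})$ and
$(\alpha,\beta)\ne(0,0)$. This is clear if the line contains two of the points
$(v_1,v_3)$, and if it contains only one we replace it by the vertical line through
that point. Multiplying by $z_1z_3$ and using \eqref{e:Z} with $i=1,3$, we obtain
$$ad\,w_2(\alpha z_3w_3+\beta z_1w_1)=\kappa,\qquad
\kappa=\gamma z_1z_3+z_2(\alpha y_1z_3^2+\beta y_3z_1^2).$$
The integer $\kappa$ is fixed.

If $\kappa\ne0$ there are $O(n^\eps)$ choices for $d$ and $w_2$. Then \eqref{e:V}
with $i=2$ leaves $O(n^\eps)$ choices for $v_1$ and $v_3$, and \eqref{e:Z}
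determines $w_3$ and $w_1$.

If $\kappa=0$ the ratio $w_1/w_3$ is fixed, and hence so are the coprime numbers
$w_1$ and $w_3$. Then \eqref{e:W} with $i=2$ leaves $O(n^\eps)$ choices for $w_2$,
and \eqref{e:tor} determines $d$.
\end{proof}

In \S\S3--4 we split the parameters into dyadic ranges. The range of a parameter is
denoted by the corresponding capital letter, a power of $2$, so that $D\le d<2D$,
$W_2\le w_2<2W_2$, and so on.

\section{Proof of Theorem \ref{t:1}}

\noindent We may assume that $a\le3n$ and $x_1\le x_2\le x_3$. By \eqref{e:par}
there are $O(n^\eps)$ choices for $h$ and the $y_i,z_i$, and we fix one. We also fix
dyadic ranges for $d,w_2,w_3,v_1,v_3$, which can be done in $O(n^\eps)$ ways. Let
$\mathcal N$ be the number of solutions that remain, and suppose that
$\mathcal N>0$. By \eqref{e:par} and \eqref{e:size},
\begin{equation}\label{e:box}
DW_2W_3\,y_2\le\frac{3n}a,\qquad V_1V_3\ll aDy_2W_2^2.
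\end{equation}

Given $d$ and $w_3$, equation \eqref{e:V} with $i=3$ leaves $O(n^\eps)$ choices for
$v_1$ and $v_2$, and then \eqref{e:Z} determines $w_2$ and $w_1$. Thus
\begin{equation}\label{e:b1}
\mathcal N\ll n^\eps DW_3.
\end{equation}

Next fix $w_2$, and let $(v_1^*,v_3^*)$ come from one solution with this value of
$w_2$. By \eqref{e:Z} and \eqref{e:V}, every such solution satisfies
\begin{gather}
z_1v_1\equiv-y_1z_2z_3,\qquad z_3v_3\equiv-y_3z_1z_2\pmod{aw_2},\label{e:c1}\\
v_1v_3\equiv y_1y_3z_2^2\pmod{aw_2^2}.\label{e:c2}
\end{gather}
By \eqref{e:cop} and $(a,n)=1$, the number $y_1y_3z_1z_2z_3$ is coprime to $aw_2$.
Hence \eqref{e:c1} shows that $v_1^*$ is coprime to $w_2$, and that
$$v_1=v_1^*+aw_2\xi,\qquad v_3=v_3^*+aw_2\eta$$
for some integers $\xi,\eta$. On substituting into \eqref{e:c2} the term in
$\xi\eta$ disappears, and we are left with the linear congruence
$$v_3^*\xi+v_1^*\eta\equiv0\pmod{w_2}.$$
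Therefore $(v_1,v_3)$ lies in a translate of a lattice of determinant $a^2w_2^3$. It
also lies in a rectangle of area $V_1V_3$. By Lemma \ref{l:3} and \eqref{e:box},
these points are covered by
$$\ll1+\left(\frac{V_1V_3}{a^2W_2^3}\right)^{1/2}
\ll1+\left(\frac{Dy_2}{aW_2}\right)^{1/2}$$
lines. We apply Lemma \ref{l:5} to each line and sum over $w_2$. This gives
\begin{equation}\label{e:b2}
\mathcal N\ll n^\eps\left(W_2+\Big(\frac{DW_2y_2}a\Big)^{1/2}\right)
\ll n^\eps\left(W_2+\frac{n^{1/2}}a\right).
\end{equation}
By \eqref{e:box} we have $\min(DW_3,W_2)\le(3n/a)^{1/2}$. So \eqref{e:b1} and
\eqref{e:b2} yield $\mathcal N\ll n^\eps(n/a)^{1/2}$, which is the first bound.

For the second bound we let $w_2$ vary and use \eqref{e:c1} only modulo $a$. It
places $(v_1,v_3)$ in a fixed translate of $a\mathbb Z^2$. Lemmas \ref{l:3} and
\ref{l:5} now give
$$\mathcal N\ll n^\eps\left(1+\frac{(V_1V_3)^{1/2}}a\right)\ll n^\eps(1+E),\qquad
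E=W_2\Big(\frac{Dy_2}a\Big)^{1/2}.$$
Since
$$E^2\cdot DW_3\le\frac{(DW_2W_3y_2)^2}a\le\frac{9n^2}{a^3},$$
we have $\min(E,DW_3)\ll n^{2/3}/a$. In view of \eqref{e:b1} the proof is complete.
\hfill$\square$

\section{Proof of Theorem \ref{t:2}}

\noindent If $(x_1,x_2,x_3)$ is a solution for $a/n$, then $(ax_1,ax_2,ax_3)$ is a
solution for $1/n$. Its smallest coordinate is at most $3n$ and is divisible by $a$.
Hence
$$\sum_aR_3(n;a)\ll n^\eps R_3(n;1),$$
and it suffices to estimate $S_3(N;1)$. From now on $a=1$ and $x_1\le x_2\le x_3$.

Fix $h$, and fix dyadic ranges for all the other parameters. Let $\mathcal N$ be the
number of quadruples $(n,x_1,x_2,x_3)$ with $n\le N$ which arise, and suppose that
$\mathcal N>0$. Put
$$H=Y_1Z_2Z_3,\quad K=Z_1Y_2Y_3,\quad M=HK,\quad\Delta=DY_1,\quad P=W_3Z_2.$$
Then $M\le N/h$. We shall show that
\begin{equation}\label{e:goal}
\mathcal N\ll N^\eps M^{5/4}.
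\end{equation}
The theorem follows on summing over $h$ and the $O(N^\eps)$ choices of ranges.

From \eqref{e:size}, \eqref{e:W} and $t_1\ge t_2\ge t_3$ we have
\begin{equation}\label{e:rel}
DW_2W_3\asymp H,\qquad V_2W_2\asymp Y_1W_1Z_3,\qquad
V_1W_1\asymp Y_2W_2Z_3\asymp\frac{Y_2H^2}{\Delta P}.
\end{equation}
We count in four ways.

First choose the $y_i,z_i$ and $v_1$. Then \eqref{e:Z} fixes the product $dw_2w_3$,
and once this is factored \eqref{e:W} gives $w_1$. So
\begin{equation}\label{e:m1}
\mathcal N\ll N^\eps MV_1.
\end{equation}

Secondly choose $z_1,y_2,y_3,z_2,z_3,w_2,w_3$. By \eqref{e:W} there are $O(N^\eps)$
choices for $w_1$ and $v_1$. Since $(w_2w_3,z_2z_3)=1$, equation \eqref{e:Z} with
$i=1$ then fixes $d$ modulo $z_2z_3$, and $d$ determines $y_1$. So
\begin{equation}\label{e:m2}
\mathcal N\ll N^\eps KZ_2Z_3W_2W_3\Big(1+\frac D{Z_2Z_3}\Big)
\ll N^\eps\Big(M+\frac{MH}\Delta\Big).
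\end{equation}

Thirdly choose $z_1,y_2,y_3,d,y_1,w_1$. By \eqref{e:V} with $i=1$ there are
$O(N^\eps)$ choices for $v_2$. By \eqref{e:W} we have
$$y_1w_1z_3+y_3z_1w_3\equiv0\pmod{v_2}.$$
As $(y_1w_1,y_3z_1)=1$, this confines the coprime pair $(z_3,w_3)$ to a lattice of
determinant $v_2$. That pair determines $w_2$ and $z_2$, by \eqref{e:W} and
\eqref{e:Z} with $i=2$. Lemma \ref{l:4} and \eqref{e:rel} give
\begin{equation}\label{e:m3}
\mathcal N\ll N^\eps K\Delta W_1\Big(1+\frac{Z_3W_3}{V_2}\Big)
\ll N^\eps(M+K\Delta W_1).
\end{equation}

Finally choose $z_1,y_2,y_3,d,y_1,w_3,z_2$, which can be done in $O(K\Delta P)$
ways. The solution is then determined by the point $(w_2,z_3)$. Write
$$\ell=dw_3w_2-y_1z_2z_3,\qquad G=y_2w_2z_3+y_3w_3z_2,$$
regarded as polynomials in $w_2$ and $z_3$. At a solution we have $\ell=z_1v_1$ and
$G=w_1v_1$. The conditions $0\le w_2\le2W_2$ and $0\le\ell\le4Z_1V_1$ define a
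parallelogram of area
$$A\asymp\frac{W_2Z_1V_1}{Y_1Z_2}\asymp\frac{HZ_1V_1}{\Delta P}.$$
By Lemma \ref{l:3} its integer points lie on $O(1+A^{1/2})$ parallel lines. There
are two cases.

Suppose that $\ell$ is not constant on these lines, and consider a line containing
at least two of our points. Parametrise its integer points linearly by
$t\in\mathbb Z$, with coefficients $\ll N^{O(1)}$. Then $\ell=\ell_0+\ell_1t$ with
$\ell_1\ne0$, and $G=G(t)$ has degree at most $2$. As $v_1$ divides both, it divides
the integer $\ell_1^2G(-\ell_0/\ell_1)$. This integer is not zero, because at a real
point with $\ell=0$ we have $w_2z_3\ge0$ and so $G>0$. Hence there are $O(N^\eps)$
choices for $v_1$, and each determines $t$. In this case there are
$O(N^\eps(1+A^{1/2}))$ points in all.

Suppose instead that $\ell$ is constant on the lines. Then $v_1$ takes
$O(\min(V_1,1+A^{1/2}))$ values. By \eqref{e:cop} the numbers $dw_2w_3$ and
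$y_1z_2z_3$ are coprime, so by \eqref{e:Z} the number $v_1$ is coprime to both. It
is also coprime to $y_3$, since by \eqref{e:W} a common prime factor would divide
$y_2$. Thus $(v_1,y_1y_3z_2)=1$, and the congruence
$$dy_2w_2^2\equiv-y_1y_3z_2^2\pmod{v_1},$$
which follows from \eqref{e:V}, has $O(N^\eps)$ roots $w_2$. Also \eqref{e:Z} fixes
$w_2$ modulo $y_1z_2$. So each value of $v_1$ gives
$O\big(N^\eps(1+W_2/(V_1Y_1Z_2))\big)$ points. In this case there are
$O\big(N^\eps(1+A^{1/2}+H/(\Delta P))\big)$ points in all.

By \eqref{e:rel} we have $(K\Delta P)^2A\asymp K^2H^3Z_1Y_2/W_1\le M^3/W_1$. The two
cases therefore give
\begin{equation}\label{e:m4}
\mathcal N\ll N^\eps\Big(M+K\Delta P+\frac{M^{3/2}}{W_1^{1/2}}\Big).
\end{equation}

It remains to combine the four bounds. By \eqref{e:rel},
$$MV_1\cdot\frac{MH}\Delta\cdot K\Delta W_1\cdot K\Delta P
\asymp M^2H^3K^2Y_2\le M^5,$$
and also
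$$\frac{MH}\Delta\cdot K\Delta W_1\cdot\Big(\frac{M^{3/2}}{W_1^{1/2}}\Big)^2=M^5.$$
Hence either one of $MV_1$, $MH/\Delta$, $K\Delta W_1$ is $O(M^{5/4})$, or both
$K\Delta P$ and $M^{3/2}W_1^{-1/2}$ are $O(M^{5/4})$. In each event one of
\eqref{e:m1}--\eqref{e:m4} gives \eqref{e:goal}.
\hfill$\square$

\section{Proof of Theorem \ref{t:3}}

\noindent In this section implied constants may depend on $a$. We construct many
sets of parameters satisfying \eqref{e:cop} and \eqref{e:tor}, with $n\le N$ and
$(n,a)=1$. By the uniqueness in Lemma \ref{l:1} they give distinct quadruples
$(n,x_1,x_2,x_3)$. Put $L=\log N$, $Q=N^{1/100}$ and $\rho(m)=\phi(m)/m$.

Let $\mathcal C$ be the set of pairwise coprime tuples
$(z_1,z_2,z_3,w_1,w_2,w_3,y_3)\in[1,Q]^7$ in which $w_1\equiv2\pmod{4a}$ and the
other six entries are $\equiv1\pmod{4a}$. Let $\Pi$ denote the product of the
entries. In any dyadic box in $[1,Q]^7$ whose sides are all large, a positive
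proportion of the points belong to $\mathcal C$, and $1/\rho(\Pi)$ has bounded mean.
Hence
\begin{equation}\label{e:l1}
\sum_{\mathcal C}\frac{\rho(\Pi)^5}\Pi\gg L^7.
\end{equation}

Fix a tuple in $\mathcal C$. Let $\mathcal Y$ be the set of $y_2\in(Q^{10},Q^{20}]$
with $(y_2,\Pi)=1$ and
$$y_2\equiv1\pmod{4a},\qquad y_2w_2z_3+y_3w_3z_2\equiv0\pmod{w_1}.$$
These congruences define one reduced class modulo $2aw_1$. So M\"obius inversion
gives
\begin{equation}\label{e:l2}
\sum_{y_2\in\mathcal Y}\frac1{y_2}\gg\frac{\rho(\Pi)L}{w_1}.
\end{equation}
For $y_2\in\mathcal Y$ define $v_1$ by \eqref{e:W}. Then $v_1\equiv1\pmod{2a}$. The
two terms on the right of \eqref{e:W} are coprime, so $w_1v_1$ is coprime to each of
them.

For $m\le N$ we have
$$\frac1{\rho(m)}\ll\sum_{e\mid m}\frac1e\ll\sum_{e\mid m,\ e\le Q}\frac1e.$$
If $e,f\le Q$, then the $y_2\in\mathcal Y$ with $e\mid y_2$ and $f\mid v_1$ lie in a
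single class modulo $efw_1\le Q^3$. Therefore
$$\sum_{y_2\in\mathcal Y}\frac1{y_2\,\rho(y_2v_1)}
\ll\sum_{e,f\le Q}\frac1{ef}\cdot\frac L{efw_1}\ll\frac L{w_1}.$$
With \eqref{e:l2} and H\"older's inequality this yields
\begin{equation}\label{e:l3}
\sum_{y_2\in\mathcal Y}\frac{\rho(y_2v_1)^2}{y_2}\gg\frac{\rho(\Pi)^3L}{w_1}.
\end{equation}

Now fix $y_2\in\mathcal Y$, and fix $h\le Q$ with $h\equiv1\pmod a$. Equation
\eqref{e:tor} becomes
\begin{equation}\label{e:l4}
ad\,w_2w_3-y_1z_2z_3=z_1v_1.
\end{equation}
Its integer solutions are $y_1=y^*+aw_2w_3t$ and $d=d^*+z_2z_3t$ with
$t\in\mathbb Z$, for some fixed $y^*,d^*$. The conditions $y_1>0$ and $n\le N$
restrict $t$ to an interval of length $Nw_1/(ahy_2\Pi)\gg N^{1/2}$, and they imply
$d>0$.

The number $J=z_1v_1y_2y_3$ is odd and coprime to $aw_2w_3z_2z_3$. So for each prime
$p\mid J$ at most two classes of $t$ modulo $p$ make $y_1d$ divisible by $p$. By the
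sieve of Eratosthenes, whose error term is $O(3^{\omega(J)})$, the number of $t$
with $(y_1d,J)=1$ is
$$\gg\frac{Nw_1}{hy_2\Pi}\,\rho(J)^2
\ge\frac{Nw_1}{hy_2\Pi}\,\rho(\Pi)^2\rho(y_2v_1)^2.$$
For these $t$, equation \eqref{e:l4} shows further that
$$(y_1,d)=(y_1,aw_2w_3)=(d,z_2z_3)=1.$$
Thus \eqref{e:cop} holds and $(n,a)=1$. We sum over $h$, $y_2$ and $\mathcal C$,
using \eqref{e:l3} and \eqref{e:l1}, and find that
$$S_3(N;a)\gg NL^2\sum_{\mathcal C}\frac{\rho(\Pi)^5}\Pi\gg NL^9.$$
\hfill$\square$

\section{Proof of Theorem \ref{t:4}}

\noindent We may assume that $a\le kn$. The least denominator $x$ in \eqref{e:main}
satisfies $n/a<x\le kn/a$. Writing $b=ax-n$, we have
\begin{equation}\label{e:lift}
R_k(n;a)\le k\sum_{\substack{1\le b\le kn\\ b\equiv-n\ (\mathrm{mod}\ a)}}
R_{k-1}(nx;b),\qquad x=\frac{n+b}a.
\end{equation}
Here $nx\ll X$, where $X=n^2/a\gg1$. Since $a\cdot nx=n^2+nb$, the number
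$g=(b,nx)$ divides $n^2$.

Let $k=4$. Fix $g\mid n^2$ and write $b=gb'$. Theorem \ref{t:1}, applied to the
reduced fraction, gives
$$R_3(nx;b)\ll n^\eps\min\{X^{1/2},\,1+X^{2/3}/b'\}.$$
As $(g,a)=1$, the number $b'$ lies in one class modulo $a$. There is at most one
term with $b'\le a$, and it contributes $O(n^\eps X^{1/2})$. The other terms
contribute $O(n^\eps(n+X^{2/3})/a)$. Summing over $g$ gives the bound for $R_4$.

Let $k=5$. The bound just proved, together with $g\le b$, gives
$$R_4(nx;b)\ll n^\eps\big(Xb^{-1/2}+X^{4/3}b^{-4/3}\big).$$
The sum of $b^{-1/2}$ over the range in \eqref{e:lift} is
$O(1+n^{1/2}/a)=O(X^{1/3})$. Hence $R_5(n;a)\ll n^\eps X^{4/3}$.

Put $\theta_k=\frac43\cdot2^{k-5}$. If the bound $R_k(n;a)\ll n^\eps(n^2/a)^{\theta_k}$
holds for reduced fractions, then it holds for all fractions. So for $k\ge6$,
\eqref{e:lift} and induction give
$$R_k(n;a)\ll n^\eps\sum_{b\ge1}\Big(\frac{X^2}b\Big)^{\theta_{k-1}}
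\ll n^\eps X^{\theta_k}.$$

For $F(k)$ we use the theorem of Curtiss \cite{Cur} that a sum of $i$ unit fractions
which is less than $1$ is at most $1-1/s_i$. It shows that $x_{i+1}\le ks_i$ for
$0\le i<k$. Fix $m\ge5$, let $k>m$, and put $j=k-m$. Both the number of choices for
$(x_1,\ldots,x_j)$ and the product $x_1\cdots x_j$ are at most
$$B=k^js_0s_1\cdots s_{j-1}\le k^ks_j\le k^kc^{2^{j+1}}.$$
The last step holds because $s_j^{2^{-j-1}}$ increases to $c$. The remainder
$1-\sum_{i\le j}1/x_i$ has denominator at most $B$, so it has
$O_m(B^{2\theta_m+1})$ representations with $m$ terms. Therefore
$$\log F(k)\le(2\theta_m+2)\log B+O_m(1)
\le\Big(\frac16+2^{2-m}\Big)2^k\log c+O_m(k\log k).$$
Since $m$ is arbitrary, the theorem follows.
\hfill$\square$

\section{Further Comments}

To lower the exponent $1/2$ one must, in particular, treat the case in which
$n=z_3=p$ is prime and $w_3=1$. For $a=4$ the equation \eqref{e:tor} is then
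$$4dw_1w_2=p(w_1+w_2)+1.$$
The critical range is $d\asymp w_1\asymp w_2\asymp p^{1/2}$. Each of the three
variables determines the other two up to $O(p^\eps)$ choices, and we do not know how
to show that most values of it give no solution.

The bound $S_3(N;1)\ll N^{1+\eps}$ meets a different obstacle. When
$h=z_1=y_2=y_3=1$ one has to count the solutions of
$$dw_2w_3-y_1z_2z_3=v_1,\qquad w_2z_3+w_3z_2\equiv0\pmod{v_1}.$$
This is the ternary additive divisor problem with a congruence linking the two
factorisations. One needs to save a full factor $v_1$ from the congruence, even when
$v_1$ is a small power of $N$.

We expect Theorem \ref{t:3} to give the true order of magnitude. For general $k$
the analogue of \eqref{e:par} has one parameter for each subset of
$\{n,x_1,\ldots,x_k\}$ with at least two elements. A heuristic count of dyadic
ranges then suggests that $\alpha=2^{k+1}-k-4$ in \eqref{e:conj}. For $k=2$ this
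agrees with the theorem of Huang and Vaughan.

\end{document}
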